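\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ad}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\Ncyc}{\mathcal N^{\mathrm{cyc}}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oo}{\mathfrak o}
\newcommand{\rb}{\overline\rho}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GSp}{GSp}
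\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\art}{art}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Adelic images of CM abelian varieties]{Adelic Galois images of abelian varieties with complex multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Lozano-Robledo's description of the Galois images of CM elliptic curves to simple polarized CM abelian varieties of any dimension $g$, with any endomorphism order. Suppose that the adelic image is open in the normalizer of the Cartan subgroup. We show that, over the field of moduli, it has index at most $2^{g-1}w$ in the subgroup allowed by the cyclotomic character, where $w$ is the number of automorphisms. The bound is attained whenever $g$ is a power of $2$. For a Weyl CM field of any degree, the image is cut out up to sign by one product of Hilbert symbols, and its index divides $4$. We also determine which subgroups occur as $p$-adic and adelic images of the twists over a given number field.
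\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be an abelian variety of dimension $g$ over a number field $F$. The absolute Galois group $G_F$ acts on the product of the Tate modules $T_p(A)$. We write $\rho_A$ for this representation and $G_A$ for its image. For an elliptic curve $E/\Q(j(E))$ with CM by an order $\OO$, Lozano-Robledo \cite[Theorems 1.1 and 1.2]{LR} proved that $G_E$ has index dividing $\#\OO^\times$ in an explicit extension $\cN_{\delta,\phi}$ of a Cartan subgroup (see also \cite{BC}), and he listed the $p$-adic images. Since then, Campagna and Pengo \cite{CP} have found a closed formula for the index. The twists with a given $p$-adic image are determined in \cite{GLY} for class number at most two, and the adelic images over $\Q$ are computed in \cite{LY} for $j\neq 0,1728$.

Less is known for $g\geq 2$. Lombardo \cite[Theorem 1.3]{Lo}, making work of Ribet \cite{Ri} explicit, bounds the index of each $p$-adic image in the Mumford--Tate group in terms of $g$ and $[F:\Q]$. Cadoret and Moonen \cite{CM} prove that the adelic image is open in that group when the Hodge structure is Hodge-maximal, without computing the index. Clozel and Ullmo \cite{CU} show that a reflex norm with connected kernel has uniformly bounded cokernel on class groups (see also \cite{UY}). In this article we compute the adelic image itself, give a sharp bound for its index, and decide which subgroups occur.

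Throughout, $(A,\lambda)$ is a geometrically simple polarized abelian variety, and $\OO=\End(A_{\Qbar})$ is an arbitrary order in a CM field $K$ of degree $2g$. We use the following notation.
\begin{itemize}
\item $K_0$ is the maximal real subfield of $K$, and $c\colon x\mapsto\bar x$ is complex conjugation on $K$. The Galois closures of $K$ and $K_0$ are $\widetilde K$ and $\widetilde K_0$. We put $\Gamma=\Gal(\widetilde K/\Q)$, and $\Gamma_K$ is the stabilizer of one embedding of $K$.
\item $\mu=\Aut((A,\lambda)_{\Qbar})$ is the group of roots of unity in $\OO$, and $w=\#\mu$. The field of moduli of $(A,\lambda)$ is $M$.
\item $\Phi$ is the CM type of $A$ and $\Omega$ is its $G_\Q$-orbit. The reflex field is $K^*$, with maximal real subfield $K_0^*$.
\item $\Lambda=H_1(A(\CC),\Z)$ and $\widehat\Lambda=\prod_pT_p(A)$. The multiplier of $\GSp$ is $\nu$, and $\chi\colon G_\Q\to\widehat\Z^\times$ is the cyclotomic character.
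\end{itemize}
Let $T$ be the torus with $T(\Q)=\{x\in K^\times:x\bar x\in\Q^\times\}$. Its cocharacter lattice $X_*(T)$ consists of the integer vectors $(a_\varphi)$, indexed by the embeddings of $K$, with $a_\varphi+a_{\bar\varphi}$ constant. We identify a CM type with its characteristic vector, and call $\Phi$ \emph{saturated} if $\Omega$ generates $X_*(T)$. This means that $\Phi$ is nondegenerate and Hodge-maximal in the sense of \cite{CM}.

Let $\cN$ be the normalizer of $\OO$ in $\GSp(\widehat\Lambda)$. Conjugation gives a map $\pi\colon\cN\to\Aut(K)$, whose kernel is the Cartan subgroup $\cC=\{x\in\widehat\OO^\times:x\bar x\in\widehat\Z^\times\}$. The Weil pairing and the action of $K$ on $\Lie A$ force $G_A$ into the open subgroup
$$\Ncyc=\{\gamma\in\cN:\ \nu(\gamma)=\chi(\sigma)\text{ and }\Phi\circ\pi(\gamma)=\sigma\Phi\text{ for some }\sigma\in G_\Q\}.$$
For $g=1$, every type is saturated and $\Ncyc=\cN=\cN_{\delta,\phi}$. In general, $G_A$ has finite index in $\cN$ exactly when $\Phi$ is saturated (Proposition \ref{prop-open}). So the first theorem covers every case in which there is an index to bound.

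\begin{thm}\label{thm-index}
Let $(A,\lambda)$ be defined over a number field $F$, and suppose that $\Phi$ is saturated. Let $2^r=\#\Hom(\Gamma_K,\{\pm1\})$.
\begin{enumerate}
\item We have $[\Ncyc:G_A]\leq 2^r\,w\,[F:M]$ and $r\leq g-1$.
\item If $g$ is a power of $2$, there are principally polarized examples with $\OO=\OO_K$ and $F=M$ for which the index equals $2^{g-1}w$.
\item If $K/\Q$ is Galois, the index divides $w\,[F:M]$. If $F=\Q$, the index equals $w$.
\end{enumerate}
\end{thm}

For $g=1$, part (3) recovers the bound of \cite{LR} and the value of the index over $\Q$ found in \cite{CP}.

The factor $2^r$ comes from reciprocity laws that have no counterpart for a single elliptic curve. Call $K$ \emph{generic} if $g\geq2$ and $[\widetilde K:\widetilde K_0]=2^g$. This includes the \emph{Weyl} fields, for which $\#\Gamma=2^gg!$. Write $K=K_0(\sqrt\Delta)$ and number the embeddings of $K_0$ from $1$ to $g$. Let $\Delta_i$ be the conjugates of $\Delta$ and, for $x\in T(\Ad_f)$, let $t_i$ be those of $x+\bar x$. Let $m$ be the number of Galois orbits of unordered pairs of distinct indices. For such an orbit $\oo$, choose $\{i,j\}\in\oo$, let $P$ be the fixed field of its stabilizer, and put
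\begin{equation}\label{eq-kappa}
\kappa_\oo(x)=\prod_{v}\,(t_i+t_j,\ \Delta_i\Delta_j)_v .
\end{equation}
Here $v$ runs over the finite places of $P$, and each Hilbert symbol is extended by continuity to the locus $t_i+t_j=0$. Identify $\Lambda\otimes\Q$ with $K$. If $K$ is generic, each $\gamma\in\cN$ has the form $x$ or $xc$ with $x\in T(\Ad_f)$, and we put $\kappa_\oo(\gamma)=\kappa_\oo(x)$.

\begin{thm}\label{thm-explicit}
Let $(A,\lambda)$ be defined over $M$.
\begin{enumerate}
\item If $K$ is generic, then $\Phi$ is saturated, $\mu=\{\pm1\}$, each $\kappa_\oo$ is a character of $\cN$, and
$$\pm G_A=\{\gamma\in\cN:\kappa_\oo(\gamma)=1\text{ for all }\oo\}.$$
\item If $K$ is a Weyl field and $g\geq2$, then $[\cN:G_A]$ divides $4$. The value $4$ occurs for every $g\geq2$, and the value $1$ does not occur for even $g$.
\item If $g\leq3$ and $K$ is not generic, then $\Phi$ is saturated and $\mu G_A=\Ncyc$.
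\end{enumerate}
\end{thm}

For a non-Galois quartic field, for instance, the only equation is
$$\prod_p(\Tr_{K/\Q}x_p,\ N_{K_0/\Q}\Delta)_p=1.$$
Theorem \ref{thm-general} describes $\mu G_A\cap\cC$ by finitely many characters for every type, saturated or not.

Next we classify the images. Let $(A,\lambda)$ be defined over any number field $F$, with no condition on $\Phi$. The group $\cG_F=\mu G_A$ and the homomorphism $\rb\colon G_F\to\cG_F/\mu$ are the same for all twists of $(A,\lambda)$ over $F$. Each twist is taken with a $\Qbar$-isomorphism to $(A,\lambda)$; a different choice conjugates its image by an element of $\mu$. Call a closed subgroup of $\cG_F$ \emph{admissible} if it contains the image of a twist.

One more definition is needed when $F\subseteq K^*$. In that case, call a prime $p\mid w$ \emph{rigid} if every function $e\colon\Omega\to\mu[p]$ with
\begin{equation}\label{eq-equiv}
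e(\Psi)=\tau(e(\Psi\tau))\qquad\text{for all }\Psi\in\Omega,\ \tau\in\pi(\cG_F)
\end{equation}
extends to a homomorphism $X_*(T)\to\mu[p]$. This is a question of linear algebra over $\mathbb F_p$.

\begin{thm}\label{thm-class}
Let $(A,\lambda)$ be defined over a number field $F$.
\begin{enumerate}
\item Let $H\subseteq\cG_F$ be closed with $\mu H=\cG_F$, and let $d=\#(H\cap\mu)$. If $\gcd(d,w/d)=1$, then $H$ is admissible. In general, exclude the case where $8\mid d$ and the two eigenvalues of $\sqrt{-1}\in\OO$ on $\Lie A$ have equal multiplicity; it does not arise for saturated $\Phi$. Then $H$ is admissible if and only if $\rb|_{G_{F_v}}$ lifts to $H$ for every finite place $v$.
\item For every prime $p$, the $p$-adic images of the twists are exactly the $p$-adic projections of the admissible groups.
\item If $F\not\subseteq K^*$, the adelic images of the twists are exactly the admissible groups.
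\item If $F\subseteq K^*$ and $\Phi$ is saturated, the adelic images of the twists are exactly the admissible groups with no admissible subgroup whose index is a rigid prime.
\end{enumerate}
\end{thm}

When $K_0^*\subseteq F$, Proposition \ref{prop-local} writes all the local conditions of part (1) in terms of the reflex norm. For generic fields the classification is short. A subscript $p$ denotes projection to $\GSp(T_p(A))$.

\begin{thm}\label{thm-padic}
Let $K$ be generic, and let $(A,\lambda)$ be defined over $F$. The adelic images of its twists are exactly $\cG_F$ and the open subgroups of index $2$ in $\cG_F$ that do not contain $-1$. If $F=M$, the following also hold.
\begin{enumerate}
\item $G_{A,p}$ is the inverse image in $\cN_p$ of its reduction modulo $p$ if $p$ is odd, and modulo $16$ if $p=2$.
\item $\pm G_{A,p}\supseteq\cC_p$ for all primes $p$, with at most $m$ exceptions, all ramified in $K$.
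\item Suppose that $K^*\not\subseteq M$, that $p\nmid2[\OO_K:\OO]$, and that $p$ is not an exception in (2). Then every twist has $p$-adic image $\cN_p$ if and only if no prime of $K_0$ above $p$ of norm $\equiv3\bmod4$ ramifies in $K$.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem \ref{thm-class} leaves out two situations, in both of which $G_A$ has infinite index in $\cN$. One is the case excluded in part (1). The other is the adelic classification for $F\subseteq K^*$ and $\Phi$ not saturated. For these we prove only cohomological criteria (Section \ref{sec-adm} and Proposition \ref{prop-proper}). We also do not determine the best constant in Theorem \ref{thm-index} when $g$ is not a power of $2$.
\end{remark}

\subsection{Structure of the paper}
Section \ref{sec-prelim} defines $\cG_F$ without reference to a model, and Section \ref{sec-cft} describes its Cartan part by duality. Section \ref{sec-moduli} proves Theorem \ref{thm-index}(1),(3) and Theorem \ref{thm-explicit}(3). The remaining parts of these two theorems are proved in Section \ref{sec-generic}. Theorems \ref{thm-class} and \ref{thm-padic} are proved in Sections \ref{sec-twists} and \ref{sec-padic}.

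\section{Preliminaries}\label{sec-prelim}

We regard $(A,\lambda)$ as given over $\Qbar\subset\CC$. Complex conjugation $\iota\in G_\Q$ has central image in $\Gamma$. On $V=\Lambda\otimes\Q=K$, the Riemann form is $\psi(x,y)=\Tr(\xi x\bar y)$ with $\bar\xi=-\xi$. Hence $\nu(x)=x\bar x$ on $T$, $\nu(c)=-1$, and $T(\Q)\cap\cN=\mu$. Since $A$ is simple, no $\tau\neq1$ in $\Aut(K)$ satisfies $\Phi\tau=\Phi$.

For a number field $L$, put $T_L=\operatorname{Res}_{L/\Q}\Gm$. If $L\supseteq K^*$, the reflex norm $N_L\colon T_L\to T$ sends the cocharacter attached to an embedding $\varepsilon$ of $L$ to $\varepsilon\Phi$. We normalize the Artin map so that uniformizers go to geometric Frobenius elements. For $a\in F_v^\times$, viewed as an id\`ele supported at the finite place $v$, this gives
\begin{equation}\label{eq-cyc}
\chi(\art_F(a))=|a|_v\,N_{F/\Q}(a).
\end{equation}

\begin{thm}[Shimura--Taniyama; see {\cite[Theorem 11.2]{MiSV}}]\label{thm-ST}
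Let $L\supseteq K^*$, let $\sigma\in G_L$, and let $s\in\Ad_{L,f}^\times$ satisfy $\art_L(s)=\sigma|_{L^\ab}$. There is a $K$-linear quasi-isogeny $u\colon\sigma A\to A$ such that $u\circ\sigma$ acts on $V\otimes\Ad_f$ as $N_L(s)$.
\end{thm}

Let $\sigma\in G_\Q$, let $u\colon\sigma A\to A$ be any quasi-isogeny, and put $\gamma=u\circ\sigma$. Then $\gamma$ normalizes $K$, and we again write $\pi(\gamma)$ for the induced automorphism. Comparing Lie algebras and Weil pairings gives
\begin{equation}\label{eq-basic}
\sigma\Phi=\Phi\,\pi(\gamma),\qquad \psi(a\gamma x,\gamma y)=\chi(\sigma)\psi(x,y),
\end{equation}
where $a\in K_0$ is the totally positive element with $(u^{-1})^*\sigma\lambda=\lambda\circ a$. We say that $\gamma$ \emph{lies over} $\sigma$ if $a\in\Q$. The elements that lie over some $\sigma$ form a subgroup $\cZ$ of $\GSp(V\otimes\Ad_f)$. Put
$$Z=T(\Q)\,N_{K^*}(\Ad_{K^*,f}^\times).$$

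\begin{lemma}\label{lem-over}
\begin{enumerate}
\item An element $u\circ\sigma$ over $\sigma$ is in $\cN$ if and only if $u$ is an isomorphism of polarized varieties. It then has multiplier $\chi(\sigma)$ and lies in $\Ncyc$.
\item In Theorem \ref{thm-ST}, the elements over $\sigma$ are the $\beta N_L(s)$ with $\beta\in T(\Q)$. In particular, $\cZ\cap T(\Ad_f)=Z$.
\item The element $c$ lies over $\iota$.
\item If $h\in\cN$ lies over $\sigma$ and $\sigma\Phi=\overline\Phi$, then $h^2=-\chi(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The element preserves $\widehat\Lambda$ exactly when $u$ is an isomorphism. Comparing degrees then gives $a=1$, and \eqref{eq-basic} gives the rest.

(2) For $\gamma=N_L(s)$, equation \eqref{eq-basic} gives $a\in K_0\cap\Ad_f=\Q$. The other quasi-isogenies are the $\beta u$ with $\beta\in K^\times$, and for these $a$ is divided by $\beta\bar\beta$. An element of $\cZ\cap T(\Ad_f)$ lies over an element of $G_{K^*}$, again by \eqref{eq-basic}.

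(3) The maps $c$ on $V\otimes\R=\Lie A_\CC$ and $\iota\colon A(\CC)\to(\iota A)(\CC)$ are antiholomorphic. So $c\circ\iota^{-1}$ is a quasi-isogeny, and $\nu(c)=\chi(\iota)$.

(4) Write $h=xc$ with $x\in T(\Ad_f)$. Then $h^2=x\bar x=-\nu(h)$.
\end{proof}

For a number field $F\supseteq M$, let $\cG_F$ be the group of elements of $\cN$ that lie over $G_F$. Thus $\cG_M=\cZ\cap\cN$. The elements of $\cN$ over a given $\sigma\in G_F$ form a coset of $\mu$, which defines a surjection $\rb\colon G_F\to\cG_F/\mu$. It is continuous, because on an open subgroup it comes from a model of $(A,\lambda)$. Note that $[\cG_M:\cG_F]$ divides $[F:M]$.

A \emph{lift} will mean a continuous homomorphism lifting $\rb$. Every model over $F$ gives a lift. Conversely, given a lift $\rho$, write $\rho(\sigma)=u_\sigma\circ\sigma$. The $u_\sigma$ satisfy the cocycle condition, and on an open subgroup they agree with the descent datum of a model. By Weil descent, $\rho$ comes from a model over $F$. The image $G$ of any lift therefore satisfies
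\begin{equation}\label{eq-supp}
\mu G=\cG_F,\qquad[\cG_F:G]=w/\#(G\cap\mu).
\end{equation}
This is the Galois form of the construction of models from Hecke characters, due to Casselman and Shimura \cite[\S\S20--21]{Sh}. The next lemma plays the part of Shimura's condition for descent to a field not containing $K^*$.

\begin{lemma}\label{lem-transfer}
Let $G\subseteq G_{MK_0^*}$ be a closed subgroup in which $G'=G\cap G_{K^*}$ has index $2$. Let $\eta$ be the quadratic character of $G/G'$ and $\Ver\colon G\to G'^{\,\ab}$ the transfer. Let $H\subseteq\cN$ be a closed subgroup containing an element over each $\sigma\in G$. Then the scalar $\eta(\sigma)\chi(\sigma)$ belongs to $H$ and lies over $\Ver(\sigma)$. A lift $\rho\colon G'\to H$ extends to a lift $G\to H$ if and only if $\rho\circ\Ver=\eta\chi$.
\end{lemma}

\begin{proof}
The elements $\sigma\notin G'$ generate $G$ and satisfy $\Ver(\sigma)=\sigma^2$. So Lemma \ref{lem-over}(4) gives the first claim and the necessity in the second. Conversely, assume $\rho\circ\Ver=\eta\chi$, and choose $h\in H$ over some $\sigma\notin G'$. Then $\rho(\sigma^2)=h^2$. For $\gamma\in G'$ we have $\rho(\gamma)\rho(\sigma\gamma\sigma^{-1})=\chi(\gamma)=\rho(\gamma)\overline{\rho(\gamma)}$, so $\rho(\sigma\gamma\sigma^{-1})=h\rho(\gamma)h^{-1}$. Hence $\sigma\mapsto h$ extends $\rho$.
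\end{proof}

\section{Class field theory and the Cartan part of the image}\label{sec-cft}

We use global duality for tori in the following form \cite[I.4.7 and I.4.20]{MiADT}. For a torus $S$ over $\Q$ and $b\in H^2(\Q,X^*(S))$, the formula
$$\kappa_b(x)=\sum_v\operatorname{inv}_v(x_v\cup b)\in\Q/\Z$$
defines a character of $S(\Ad)/S(\Q)$, functorially in $S$. Every continuous character of finite order arises in this way. For $S=T_L$ we have $H^2(\Q,X^*(S))=\Hom(G_L,\Q/\Z)$, and $\kappa_b$ is $b\circ\art_L$ up to a fixed sign. The idea of bounding the cokernel of a reflex norm through duality is that of \cite{CU}.

Let $X_S\subseteq\Z^\Omega=X^*(T_{K^*})$ be the saturation of the image of $X^*(T)$, and let $S$ be the torus with character group $X_S$. Then $N_{K^*}$ factors as
$$T_{K^*}\xrightarrow{\ N_S\ }S\xrightarrow{\ \theta\ }T,$$
where $N_S$ is surjective with connected kernel. The type $\Phi$ is saturated exactly when $\theta$ is an isomorphism. The lattice $Y=\Z^\Omega/X_S$ has no nonzero invariants, since $X_S$ contains the constant function $\nu$. Hence
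$$B:=H^1(\Gamma,Y)=(Y\otimes\Q/\Z)^\Gamma .$$
This finite group depends only on $\Phi$ and the permutation group $\Gamma$. Since $H^1(\Q,\Z^\Omega)=0$ and $H^1(\Q,Y)=B$, the connecting map identifies $B$ with the kernel of $H^2(\Q,X_S)\to H^2(\Q,\Z^\Omega)$. Its elements are inflated from $H^2(\Gamma,X_S)$.

\begin{thm}\label{thm-general}
For every $\Phi$, we have $\cG_M\cap\cC=Z\cap\cC$ and
$$Z=T(\Q)\cdot\theta\big(\{x\in S(\Ad_f):\kappa_b(x)=0\text{ for all }b\in B\}\big).$$
Moreover, $2\kappa_b$ factors through $\nu$ for every $b\in B$.
\end{thm}

\begin{proof}
The first equality is Lemma \ref{lem-over}(2); compare \cite[\S3]{CM}. Put $Z_S=S(\Q)N_S(\Ad_{K^*,f}^\times)$, so that $Z=T(\Q)\theta(Z_S)$. Because $\ker N_S$ is connected, $Z_S$ is open in $S(\Ad_f)$ \cite[Proposition 6.5]{PR}. It has finite index by the finiteness of class numbers.

Complex conjugation acts as $-1$ on the lattice $X_S/\Z\nu$, so $\ker\nu\subset S$ is a torus that is compact over $\R$. Since $\nu>0$ on $S(\R)$, the group $S(\R)$ is connected. The characters of finite order of $S(\Ad_f)/S(\Q)$ are therefore the $\kappa_b$. Such a character kills $Z_S$ if and only if $b$ maps to $0$ in $H^2(\Q,\Z^\Omega)=\Hom(G_{K^*},\Q/\Z)$, that is, if and only if $b\in B$. This proves the formula for $Z$.

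The central element $\iota$ acts on $H^2(\Gamma,X_S/\Z\nu)$ both trivially and as $-1$. So $2b$ comes from $H^2(\Gamma,\Z\nu)$, which gives the last claim.
\end{proof}

The next statement follows from known results (see \cite{Ri} and \cite[Theorem A and \S2]{CM}). We include the short proof.

\begin{prop}\label{prop-open}
The image of a model of $(A,\lambda)$ has finite index in $\cN$ if and only if $\Phi$ is saturated.
\end{prop}

\begin{proof}
If $\Phi$ is saturated, then $Z=Z_S$ is open. Otherwise $X_*(T)/\langle\Omega\rangle$ has a quotient of prime order $q$. Let $T^1$ be the maximal compact subgroup of $T(\Ad_f)$, and let $I=N_{K^*}(\widehat\OO_{K^*}^\times)$. Then $I_\ell\neq T^1_\ell$ for each prime $\ell\equiv1\bmod q$ that splits completely in $\widetilde K$. So $[T^1:I]$ is infinite. But $[Z\cap T^1:I]$ is finite, because the class group of $K^*$ and the group $T(\Q)\cap T^1$ are finite.
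\end{proof}

\section{The image over the field of moduli}\label{sec-moduli}

Let $U=\ker\nu\subset T$. The next proposition passes from the Cartan subgroup to its normalizer.

\begin{prop}\label{prop-U}
We have $\Ncyc\subseteq U(\Ad_f)\cZ$. If $\Phi$ is saturated, then $[\Ncyc:\cG_M]\leq\min(2^r,\#B)$.
\end{prop}

\begin{proof}
Let $\gamma\in\Ncyc$, and choose $\sigma$ as in the definition of $\Ncyc$. Since $\sigma\Phi=\Phi\pi(\gamma)$, there is a quasi-isogeny $u\colon\sigma A\to A$ with $\pi(u\circ\sigma)=\pi(\gamma)$. Then $u\circ\sigma=x\gamma$ with $x\in\Ad_{K,f}^\times$. As $\nu(\gamma)=\chi(\sigma)$, equation \eqref{eq-basic} gives $ax\bar x=1$. Thus the totally positive element $a$ is a local norm from $K$ at every place of $K_0$. By the Hasse norm theorem, $a=\beta\bar\beta$ with $\beta\in K^\times$. Now $\beta u\circ\sigma\in\cZ$ and $\beta x\in U(\Ad_f)$, which proves the inclusion.

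Since $\cG_M=\cZ\cap\Ncyc$, we obtain an injection of coset spaces
$$\Ncyc/\cG_M\hookrightarrow U(\Ad_f)/(U(\Ad_f)\cap Z).$$
If $\Phi$ is saturated, $Z$ is the common kernel of the $\kappa_b$ with $b\in B$. The restriction of $\kappa_b$ to $U(\Ad_f)$ depends only on the image of $b$ in $H^2(\Gamma,X^*(U))$. It remains to show that this group has order $2^r$.

The module $X^*(U)$ is induced from the $(\Gamma_K\times\langle\iota\rangle)$-module $\Z^-$, on which $\Gamma_K$ acts trivially and $\iota$ acts as $-1$. The groups $H^n(\langle\iota\rangle,\Z^-)$ for $n=0,1,2$ are $0$, $\Z/2\Z$ and $0$. Shapiro's lemma and the Hochschild--Serre spectral sequence give $H^2(\Gamma,X^*(U))\cong H^1(\Gamma_K,\Z/2\Z)$.
\end{proof}

\subsection{Proof of parts (1) and (3) of Theorem \ref{thm-index}}
The bound for the index follows from Proposition \ref{prop-U} and \eqref{eq-supp}. By a theorem of Kov\'acs and Praeger \cite{KP}, an abelian $2$-quotient of a permutation group of degree $n$ has order at most $2^{n/2}$. The group $\Gamma_K$ acts faithfully on $2g-2$ embeddings of $K$, so $r\leq g-1$. If $K$ is Galois, then $r=0$ and $\cG_M=\Ncyc$, which gives the first claim of (3).

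Now let $F=\Q$. Every conjugate of $\Phi$ has the form $\Phi\tau$, so $\#\Omega\leq\#\Aut(K)\leq2g$. The span of $\Omega$ has rank at most $\#\Omega/2+1$, so saturation gives $\#\Omega\geq2g$. Hence $K$ is Galois and $K^*=\widetilde K$. It remains to prove that $G_A\cap\mu=1$.

We first show that $K^*\subseteq K_0^*\Q^\ab$. The transfer from $\Gamma$ to the central subgroup $\langle\iota\rangle$ sends $\gamma$ to $\gamma^g=\iota^{\#(\gamma\Phi\cap\overline\Phi)}$. If it were trivial, the linear form $\sum_{\varphi\in\overline\Phi}a_\varphi\bmod2$ would vanish on $\Omega$ but not on $X_*(T)$, contrary to saturation. So $\gamma^g=\iota$ for some $\gamma$, and the Sylow $2$-subgroups of $\Gamma$ are cyclic. By Burnside's theorem, $\Gamma$ has a normal $2$-complement. Thus $\iota$ is nontrivial in $\Gamma^\ab$, as required.

The reflex norm induces a map $T_{K^*}/T_{K_0^*}\to T/\Gm$. It is surjective on cocharacter lattices, which both have rank $g$, so it is an isomorphism. Suppose that $\rho_A(\sigma)\in\mu$. Then $\sigma\in G_{K^*}$ corresponds to a finite id\`ele $s$ with $N_{K^*}(s)\in T(\Q)$. By the isomorphism and Hilbert's Theorem 90, $s\in (K^*)^{\times}\Ad_{K_0^*,f}^\times$. So $\sigma=\Ver(\sigma_0)$ in $G_{K^*}^\ab$ for some $\sigma_0\in G_{K_0^*}$.

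Lemma \ref{lem-transfer} gives $\rho_A(\sigma)=\eta(\sigma_0)\chi(\sigma_0)$. This is a scalar in $\mu$, so it equals $\pm1$. If it were $-1$, then one of $\sigma_0$ and $\iota\sigma_0$ would have $\chi=1$ and $\eta=-1$. That contradicts $K^*\subseteq K_0^*\Q^\ab$. \qed

\subsection{Proof of part (3) of Theorem \ref{thm-explicit}}
For $g\leq2$, a non-generic field with a primitive type is cyclic, and all its types are conjugate. A non-generic sextic CM field contains an imaginary quadratic field \cite{Do}, and $\Omega$ consists of the six types not induced from it. In each case, for every pair $\{\varphi,\bar\varphi\}$, two elements of $\Omega$ differ only at that pair. So $\Phi$ is saturated, and the Galois case follows from Proposition \ref{prop-U}.

In the remaining case, $\Gamma=S_3\times\langle\iota\rangle$. The map $f\mapsto f+\iota f$ induces a surjection $Y\to\Z^{\Omega/\iota}/\Z$ of lattices of rank $2$, hence an isomorphism. An element of $B$ is therefore a $\Q/\Z$-valued function on three points, modulo constants, which each element of $S_3$ changes by a constant. A transposition has a fixed point, so its constant is $0$. The function is then constant, and $B=0$. Proposition \ref{prop-U} gives $\cG_M=\Ncyc$. \qed

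\section{Hilbert symbols and generic CM fields}\label{sec-generic}

The first lemma holds for every CM field with $g\geq2$.

\begin{lemma}\label{lem-kappa}
Formula \eqref{eq-kappa} defines a continuous character of $T(\Ad_f)$. It is trivial on $Z$ and satisfies $\kappa_\oo(\bar x)=\kappa_\oo(x)$.
\end{lemma}

\begin{proof}
Let $\varphi,\bar\varphi,\varphi',\bar\varphi'$ be the embeddings of $K$ above $i$ and $j$. Projection to these four coordinates maps $T\times_\Q P$ onto a three-dimensional torus $T'$ over $P$. Let $T''$ be the $P$-torus whose cocharacter lattice is free on the four sets $\{\varphi,\varphi'\}$, $\{\bar\varphi,\bar\varphi'\}$, $\{\varphi,\bar\varphi'\}$, $\{\bar\varphi,\varphi'\}$. Sending each set to its characteristic vector gives a surjection $n\colon T''\to T'$. In coordinates,
$$n(y_1,\bar y_1,y_2,\bar y_2)=(y_1y_2,\ \bar y_1\bar y_2,\ y_1\bar y_2,\ \bar y_1y_2).$$
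The group $G_P$ interchanges the pairs $\{y_1,\bar y_1\}$ and $\{y_2,\bar y_2\}$ according to its action on $\varphi(\sqrt\Delta)\varphi'(\sqrt\Delta)$, which is a square root of $\delta=\Delta_i\Delta_j$. So the kernel $R=\{(y,y,y^{-1},y^{-1})\}$ of $n$ is the norm-one torus of the quadratic algebra $P[\sqrt\delta]$. For each field $k\supseteq P$ we get a connecting homomorphism
$$\partial\colon T'(k)\to H^1(k,R)=k^\times/N(k[\sqrt\delta]^\times).$$

The sum of the coordinates of $n(y)$ is $(y_1+\bar y_1)(y_2+\bar y_2)$. If $t_i+t_j\neq0$, then $y\mapsto(y_1+\bar y_1,y_2+\bar y_2)$ is an $R$-equivariant map from the fibre $n^{-1}(x)$ to the torsor of elements of norm $t_i+t_j$. Hence $\partial x=t_i+t_j$. The factor of \eqref{eq-kappa} at $v$ is therefore the continuous character $x\mapsto(\partial x,\delta)_v$. For almost all $v$ it is trivial on integral points, by Lang's theorem, since $R$ is connected.

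Since $\delta$ is totally positive, Hilbert reciprocity shows that $\kappa_\oo$ is trivial on $T(\Q)$. Restricting types to the four embeddings shows that the composite of $N_{K^*}$ with the projection to $T'$ factors through $n$. So $\kappa_\oo$ is trivial on $Z$. Finally, $t_i+t_j$ is unchanged under $x\mapsto\bar x$.
\end{proof}

We need one value of these characters. Let $\ell$ split completely in $K_0$, and fix an embedding $\widetilde K_0\to\Q_\ell$, so that $K\otimes\Q_\ell=\prod_i\Q_\ell[\sqrt{\Delta_i}]$. Let $y$ be an invertible element of the $j$-th factor with $y+\bar y\neq0$. Let $x_y\in U(\Ad_f)$ have component $y/\bar y$ in that factor and $1$ everywhere else. For $i\neq j$ we have $t_i=2$ and $t_i+t_j=(y+\bar y)^2/(y\bar y)$. Since $(y\bar y,\Delta_j)_\ell=1$, we obtain
\begin{equation}\label{eq-test}
\kappa_\oo(x_y)=\prod_{i\,:\,\{i,j\}\in\oo}(y\bar y,\Delta_i)_\ell .
\end{equation}

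\begin{prop}\label{prop-generic}
If $K$ is generic, then every type is saturated, $\mu=\{\pm1\}$, $\Aut(K)=\{1,c\}$, and $\cG_M$ is the common kernel of the characters $\kappa_\oo$ on $\cN$.
\end{prop}

\begin{proof}
For each $i$, the group $\Gamma$ contains the transposition $s_i$ of the two embeddings above $i$. So $\Omega$ is the set of all types, and it generates $X_*(T)$. An automorphism of $K$ commutes with the $s_i$, so it preserves each pair $\{\varphi,\bar\varphi\}$ and equals $1$ or $c$. The element $s_1$ both inverts and fixes the $w$-th roots of unity of $\widetilde K$, so $w=2$.

Identify $\Omega$ with $\{0,1\}^g$, with coordinates $z_i$. The monomials $z_I=\prod_{i\in I}z_i$ form a basis of $\Z^\Omega$, and those with $\#I\leq1$ form a basis of $X_S$. Let $f=\sum_{\#I\geq2}a_Iz_I\in Y\otimes\Q/\Z$. Since $s_iz_i=1-z_i$,
$$s_if-f=\sum_{I\ni i}a_I\,(z_{I\setminus\{i\}}-2z_I).$$
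So $f$ is fixed by all the $s_i$ exactly when $a_I=0$ for $\#I\geq3$ and $2a_I=0$ for $\#I=2$. On these elements $\Gamma$ acts by permuting the pairs $I$. Hence $\#B=2^m$, and Theorem \ref{thm-general} gives $[T(\Ad_f):Z]\leq2^m$.

By Chebotarev's theorem, there is an odd unramified prime $\ell$ with Frobenius $s_1$ at which all the $\Delta_i$ are units. Then $\Delta_1$ is a nonsquare in $\Q_\ell$ and the other $\Delta_i$ are squares. For $j\neq1$, take $y=(\ell,1)$ in \eqref{eq-test}. We find that $\kappa_\oo(x_y)=-1$ exactly when $\{1,j\}\in\oo$. Every orbit contains such a pair, so $(\kappa_\oo)_\oo$ maps $T(\Ad_f)/Z$ onto $\{\pm1\}^m$. By the bound on the index, $Z$ is its kernel.

Lemma \ref{lem-over} now gives $\cZ=Z\rtimes\langle c\rangle$. By Lemma \ref{lem-kappa}, each $\kappa_\oo$ extends to a character of $T(\Ad_f)\rtimes\langle c\rangle$ with $\kappa_\oo(c)=1$. Intersecting with $\cN$ finishes the proof.
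\end{proof}

\begin{example}\label{ex-sharp}
Let $K_0$ be any totally real field of degree $g\geq2$. We construct a principally polarized variety over its field of moduli with $[\Ncyc:G_A]=[\cN:G_A]=2^{m+1}$.

Choose a prime $\ell\equiv3\bmod4$ that splits completely in $K_0$. Choose a totally negative $\Delta$ such that $\Delta_1$ has valuation $1$ in $\Q_\ell$ and the other $\Delta_i$ are units. The valuations of $\widetilde K_0$ above $\ell$ show that the $\Delta_i$ are independent modulo squares, so $K=K_0(\sqrt\Delta)$ is generic. Any type $\Phi$ is then saturated, hence primitive. Since $K/K_0$ ramifies at a finite prime, the norm maps the class group of $K$ onto the narrow class group of $K_0$. This gives a principally polarized $(A,\lambda)$ of type $\Phi$ with $\OO=\OO_K$ (see \cite[\S14]{Sh}).

For $j\neq1$, take for $y$ in \eqref{eq-test} a unit with nonsquare norm and nonzero trace. Then $x_y\in\Ncyc$, and $\kappa_\oo(x_y)=-1$ exactly when $\{1,j\}\in\oo$. So $\cG_M$ has index $2^m$ in both $\Ncyc$ and $\cN$.

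Let $\mathfrak L$ be the ramified prime of $K$ above $\ell$. The group $\cN$ acts on $\Lambda/\mathfrak L\Lambda\cong\mathbb F_\ell$. Composing with the Legendre symbol gives a quadratic character of $\cN$ that is nontrivial on $-1$. Its kernel $H$ in $\cG_M$ maps isomorphically to $\cG_M/\mu$. So $\rb$ lifts to a surjection onto $H$, and this lift comes from a model over $M$ with $G_A=H$.
\end{example}

\subsection{End of the proofs of Theorems \ref{thm-index} and \ref{thm-explicit}}
Proposition \ref{prop-generic} gives Theorem \ref{thm-explicit}(1). A Weyl field has $m=1$, so the index divides $4$. Example \ref{ex-sharp}, applied to a field $K_0$ with Galois group $S_g$, shows that $4$ occurs. For a scalar $a\in\widehat\Z^\times$ we have $t_i+t_j=4a$, and the projection formula for Hilbert symbols gives
$$\kappa_\oo(a)=\prod_p\big(a_p,(N_{K_0/\Q}\Delta)^{g-1}\big)_p .$$
The number $N_{K_0/\Q}\Delta$ is not a square, so for even $g$ this character is nontrivial. This proves Theorem \ref{thm-explicit}(2).

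If $g=2^k\geq2$, take $K_0$ to be Galois with group $(\Z/2\Z)^k$. Then $m=g-1$, and Example \ref{ex-sharp} has index $2^g=2^{g-1}w$. For $g=1$, use a curve over $\Q$ and part (3) of Theorem \ref{thm-index}. This proves Theorem \ref{thm-index}(2). \qed

\section{The images of the twists}\label{sec-twists}

In this section $(A,\lambda)$ is defined over $F$, and $H\subseteq\cG_F$ is a closed subgroup with $\mu H=\cG_F$. Put $D=H\cap\mu$, $d=\#D$ and $L=FK^*$. The map $\pi$ identifies $\Gal(L/F)$ with $\pi(\cG_F)$, and $G_F$ acts on $D$ through this group.

\subsection{Admissible subgroups}\label{sec-adm}
By Section \ref{sec-prelim}, $H$ is admissible if and only if $\rb\colon G_F\to H/D$ has a lift to $H$. Equivalently, the pullback $o(H)\in H^2(F,D)$ of the class of the extension $H\to H/D$ vanishes.

\begin{proof}[Proof of part (1) of Theorem \ref{thm-class}]
If $\gcd(d,w/d)=1$, then $\mu=D\times D'$ and $H\cong\cG_F/D'$. Composing $\rho_A$ with the projection gives a lift to $H$.

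In general, $o(H)$ vanishes at the real places by Lemma \ref{lem-over}(4). By Poitou--Tate duality \cite[I.4.10]{MiADT}, it suffices to show that every locally trivial class in $H^1(F,\Hom(D,\Qbar^\times))$ is zero. We treat one primary part of $D$ at a time. By Chebotarev's theorem, the claim holds if $G_F$ acts on its dual through a cyclic group. This is automatic unless the primary part has order $2^k$ with $k\geq3$.

In that case, let $\zeta$ be a generator. For $\sigma\in G_F$, write $\sigma\Phi=\Phi\tau$ and $\tau(\zeta)=\zeta^t$. Then $\sigma$ acts on the dual as $\chi(\sigma)/t$. The equality $\sigma\Phi=\Phi\tau$ shows that the multiset $\{\varphi(\zeta):\varphi\in\Phi\}$ is stable under raising to the power $\chi(\sigma)/t$. A noncyclic subgroup of $(\Z/2^k\Z)^\times$ contains $-1$. So if the action is not cyclic, the multiset is stable under inversion, and we are in the excluded case. There the nonzero linear form $\sum_\varphi a_\varphi\varphi(\sqrt{-1})$ on $X_*(T)$ vanishes on $\Omega$, so $\Phi$ is not saturated.
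\end{proof}

If $K_0^*\subseteq F$, every finite place falls under one of the two cases below.

\begin{prop}\label{prop-local}
Let $v'$ be a place of $L$ above a finite place $v$ of $F$.
\begin{enumerate}
\item Suppose that $L_{v'}=F_v$. Then $\rb|_{G_{F_v}}$ lifts to $H$ if and only if $N_L(\zeta)\in H$ for all $\zeta\in L_{v'}^\times$ with $\zeta^d=1$.
\item Suppose that $L_{v'}/F_v$ is quadratic, with character $\eta$, and that its nontrivial automorphism sends $\Phi$ to $\overline\Phi$. Then $\rb|_{G_{F_v}}$ lifts to $H$ if and only if, for each $y\in L_{v'}^\times$ with $y^d\in F_v$, there is $\beta\in K^\times$ such that
$$\beta^d=\eta(y^d)\,|y^d|_v\qquad\text{and}\qquad\beta N_L(y)\in H.$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the group of pairs $(y,h)\in L_{v'}^\times\times H$ with $h$ over $\art_L(y)$. By Lemma \ref{lem-over}(2), this means that $h=\beta N_L(y)$ for some $\beta\in K^\times$. The group $E$ is an abelian extension of $L_{v'}^\times$ by $D$. Its continuous sections correspond to the lifts $G_{L_{v'}}\to H$.

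Let $E'$ be $E$, or a Hausdorff quotient of $E$ into which $D$ injects. Then $E'^d$ is open, so $D$ is a direct factor of $E'$ if and only if $D\cap E'^d=1$. Indeed, in that case a faithful character of $D$ extends to $E'/E'^d$ and gives a retraction.

For (1), take $E'=E$. The condition says that $h^d=\beta^d$ equals $1$ whenever $y^d=1$. This holds exactly when $\beta\in D$, that is, when $N_L(y)\in H$.

For (2), the transfer corresponds to the inclusion $F_v^\times\subset L_{v'}^\times$. On $F_v^\times$, the reflex norm is the norm to $\Q$, since $\Phi+\overline\Phi$ is the cocharacter of the scalars. By Lemma \ref{lem-transfer} and \eqref{eq-cyc}, the pairs $(a,\eta(a)|a|_vN_L(a))$ with $a\in F_v^\times$ form a closed subgroup $E_0\subset E$. A lift on $G_{F_v}$ exists if and only if some section has image containing $E_0$. Applying the criterion to $E'=E/E_0$ gives the stated condition.
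\end{proof}

\subsection{Admissible subgroups that are images}
Let $H$ be admissible, with a lift $\rho\colon G_F\to H$. The other lifts to $H$ are the products $z\rho$, where $z$ is a cocycle with values in $D$. Fix a Galois number field $L'$ containing $L$, $\widetilde K$ and the $w$-th roots of unity.

\begin{lemma}\label{lem-ram}
Let $\ell\nmid w$ split completely in $L'$, let $v_0\mid\ell$ be a place of $F$, and let $D'\subseteq\mu$ be a subgroup. There is $z\in H^1(F,D')$ that maps the inertia group at $v_0$ onto $D'$ and is unramified at the other places above $\ell$.
\end{lemma}

\begin{proof}
Choose $\alpha\in L'$ with valuation $1$ at one place above $v_0$, and valuation $0$ at all other places above $\ell$. Its Kummer character gives a class in $H^1(L',D')$. Let $z$ be the corestriction to $F$. At a place $v\mid\ell$, the class $z$ is the product of conjugates of the local Kummer characters at the places above $v$. The claim follows.
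\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm-class}]
Every image is admissible. Conversely, apply the lemma with $D'=D$, at a place $v_0\nmid p$ where the model given by $\rho$ has good reduction. The $p$-adic image of $z\rho$ contains $D$, as the image of inertia at $v_0$. Since $D\cdot(z\rho)(G_F)=H$, this image is $H_p$.
\end{proof}

The adelic image is more delicate, because it also sees the $\ell$-adic Tate module. Put $W=\ker\rb\subseteq G_L$. A lift $\rho$ to $H$ is surjective exactly when $\rho(W)=D$. For a prime $p\mid d$, let $D(p)$ be the $p$-primary part of $D$. Call it \emph{movable} if $z(W)=D(p)$ for some $z\in H^1(F,D(p))$.

\begin{prop}\label{prop-proper}
An admissible group $H$ is the image of a twist if and only if, for each prime $p\mid d$, either $D(p)$ is movable or $H$ has no admissible subgroup of index $p$.
\end{prop}

\begin{proof}
An admissible subgroup of index $p$ meets $\mu$ in $D^p$. So one exists if and only if some lift $\rho$ to $H$ has $\rho(W)\subseteq D^p$; in that case $D^p\rho(G_F)$ is such a subgroup.

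If $D(p)$ is not movable, the inclusion $\rho(W)\subseteq D^p$ holds for all lifts or for none. If $D(p)$ is movable by a class $z$, the inclusion fails for at least one of $\rho$ and $z\rho$. Multiplying by $z$ does not change the other primary parts of $\rho(W)$, so the primes can be treated one after another.
\end{proof}

\begin{proof}[Proof of parts (3) and (4) of Theorem \ref{thm-class}]
Fix a prime $p\mid d$. We show that $D(p)$ is movable in case (3), and that in case (4) it is movable exactly when $p$ is not rigid. Proposition \ref{prop-proper} then gives both statements.

Let $J=\Hom(L,\Qbar)$, and let $J_0$ be the kernel of the map $\Z^J\to X_*(T)$ given by $\varepsilon\mapsto\varepsilon\Phi$. Take $\ell$, $v_0$ and $z$ as in Lemma \ref{lem-ram}, with $D'=D(p)$. An embedding $L'\to\Q_\ell$ identifies $(\OO_L\otimes\Z_\ell)^\times$ with $(\Z_\ell^\times)^J$. Let $\omega$ be a primitive root modulo $\ell$, and define
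$$e\colon\Z^J\to\mu[p],\qquad e(a)=z(\art_L(\omega^a))^{\#D(p)/p}.$$
Then $e(\varepsilon)\neq1$ exactly when $\varepsilon$ induces $v_0$ on $F$. These $\varepsilon$ form one orbit of $\Gal(L/F)$, and every orbit arises from some $v_0$. If $a\in J_0$, then $N_L(\omega^a)=1$, so $\art_L(\omega^a)$ comes from $W$. Hence $D(p)$ is movable as soon as $e$ is nontrivial on $J_0$.

Suppose that $F\not\subseteq K^*$. Then $L\neq K^*$, so two distinct embeddings $\varepsilon,\varepsilon'\in J$ agree on $K^*$. They differ on $F$, and $\varepsilon-\varepsilon'\in J_0$. If $v_0$ is induced by $\varepsilon$, then $e(\varepsilon-\varepsilon')\neq1$. This proves (3).

Now suppose that $L=K^*$ and that $\Phi$ is saturated. Then $J=\Omega$ and $\Z^J/J_0=X_*(T)$. The restriction of $z$ to $G_L$ is $\Gal(L/F)$-equivariant, which says that $e$ satisfies \eqref{eq-equiv}. As $v_0$ varies, these functions span the space $I$ of all solutions of \eqref{eq-equiv}. If $p$ is not rigid, one of them is nontrivial on $J_0$, and $D(p)$ is movable.

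Finally, let $p$ be rigid. Let $G_\Q$ act on functions $\Omega\to\mu[p]$ through its action on $\Omega$. Rigidity gives inclusions of $G_\Q$-modules
$$I\subseteq X^*(T)\otimes\mu[p]\subseteq\Z^\Omega\otimes\mu[p].$$
Evaluation at $\Phi$ identifies $I$ with the module coinduced from the $G_F$-module $\mu[p]$. By Shapiro's lemma, the composite inclusion induces the restriction map $H^1(F,\mu[p])\to H^1(L,\mu[p])$.

Let $z\in H^1(F,\mu[p])$, and identify the abstract group $\mu[p]$ with $\frac1p\Z/\Z$. Applying connecting maps, we see that the class of $z|_{G_L}$ in $H^2(\Q,\Z^\Omega)$ comes from $H^2(\Q,X^*(T))$. So $z\circ\art_L=\kappa_b\circ N_L$ for some character $\kappa_b$ of $T(\Ad_f)/T(\Q)$. The elements of $W$ correspond to id\`eles $s$ with $N_L(s)\in T(\Q)$, so $z(W)=1$. Applied to the $(\#D(p)/p)$-th power of a class in $H^1(F,D(p))$, this shows that $D(p)$ is not movable.
\end{proof}

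\section{Twists and $p$-adic images for generic fields}\label{sec-padic}

\begin{proof}[Proof of Theorem \ref{thm-padic}]
Since $\mu=\{\pm1\}$, an image is either $\cG_F$ or a closed complement of $\mu$. Every such complement is an image, as in Example \ref{ex-sharp}. We must show that $\cG_F$ occurs. By Theorem \ref{thm-class}(3), we may assume that $F\subseteq K^*$. Since $\Aut(K)=\{1,c\}$, the field $F$ is then $K^*$ or $K_0^*$.

A homomorphism $X_*(T)\to\{\pm1\}$ is an affine function on $\Omega=\mathbb F_2^g$. If it is nontrivial, its support has at least $2^{g-1}$ elements. On the other hand, \eqref{eq-equiv} has a solution with support $\{\Phi\}$ if $F=K^*$, and with support $\{\Phi,\overline\Phi\}$ if $F=K_0^*$. So $2$ is not rigid, and Theorem \ref{thm-class}(4) applies, unless $g=2$ and $F=K_0^*$. In that case $F\subset\Q^\ab$, while $K^*$ is not Galois over $\Q$. Some $\sigma\in G_F$ with $\chi(\sigma)=1$ therefore moves $K^*$. Lemma \ref{lem-over}(4) gives $\rho_A(\sigma)^2=-1$, so $G_A=\cG_F$. From now on, $F=M$.

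(1) By Proposition \ref{prop-generic}, $\cG_M$ contains $\cC^2$, so $G_A$ contains $\cC^4$. Let $n=p$ for odd $p$, and $n=16$ for $p=2$. Suppose that $x\in\cN_p$ is congruent to $1$ modulo $n$. Conjugation by $x$ is an automorphism of $\OO\otimes\Z_p$ of finite order that is trivial modulo $n$, so it is trivial. Thus $x\in\cC_p$. It is the fourth power of $\exp(\frac14\log x)\in\cC_p$, so it lies in $G_{A,p}$.

(2) Let $\kappa=(\kappa_\oo)_\oo\colon\cC\to\{\pm1\}^m$. If $\kappa(\cC_p)$ lies in the span of the $\kappa(\cC_q)$ with $q\neq p$, then $\ker\kappa$ projects onto $\cC_p$. For each prime where this fails, choose an element of $\kappa(\cC_p)$ outside that span. These elements are linearly independent, so there are at most $m$ of them. If $p$ is unramified in $K$, then $\cC_p$ lies in the image of the reflex norm, by Lang's theorem, and so $\kappa(\cC_p)=1$.

(3) The hypotheses give $\pm G_{A,p}=\cN_p\neq\cC_p$. Suppose that no prime as in the statement ramifies. Then $-1$ is the norm of a unit at each prime of $K_0$ above $p$, so $x\bar x=-1$ for some $x\in\cC_p$. For $h\in\cN_p\setminus\cC_p$ we get $-1=x\cdot hxh^{-1}$. This element lies in every subgroup of index $2$ of $\cN_p$. So every twist has $p$-adic image $\cN_p$.

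Conversely, let $\mathfrak P\mid p$ be a prime of $K$ that is ramified over $K_0$ and has norm $\equiv3\bmod4$. Since $c$ acts trivially on $\OO_K/\mathfrak P$, the group $\cN_p$ acts linearly on the line $T_p(A)/\mathfrak PT_p(A)$. The quadratic character of $(\OO_K/\mathfrak P)^\times$ gives a character of $\cN_p$ that is nontrivial on $-1$. Its kernel in $\cG_M$ is a complement of $\mu$. It is therefore the image of a twist, whose $p$-adic image has index $2$ in $\cN_p$.
\end{proof}

\end{document}
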